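\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\LARGE Emergence of cosmic space and horizon entropy maximization in braneworlds with a bulk black hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The law of emergence has been derived from the first law of thermodynamics for the RS II, warped DGP and Gauss-Bonnet braneworlds when the bulk has no Weyl curvature. We extend the derivation to a bulk containing a black hole, which appears on the brane as dark radiation. The entropy of a sphere on the brane is computed from the extremal bulk surface that caps it, and the horizon is the sphere where this entropy is stationary along ingoing light rays. For the RS II and warped DGP models we prove that this horizon exists, is unique, and obeys an exact first law with positive temperature and positive entropy production, from which the law of emergence follows. The proof holds for every positive bulk mass, every spatial curvature and every brane dimension $n\ge4$. Under the null energy condition the entropy increases strictly and is bounded by the de Sitter entropy, to which it converges. For the Gauss-Bonnet braneworld, and for negative dark radiation, we prove the first law and entropy maximization at late times. With negative dark radiation, the usual apparent horizon entropy can instead decrease for ever.
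\end{abstract}

\section{Introduction}

Black holes carry an entropy and a temperature fixed by the geometry of their horizons \cite{Bek,Haw}. Jacobson reversed this reasoning and obtained the Einstein equations from the Clausius relation \cite{Jac}, and it was later found that horizons out of equilibrium require an entropy production term \cite{EGJ}. In cosmology, the Friedmann equations take the form of Hayward's unified first law on the apparent horizon \cite{Hay,AC}.

Padmanabhan proposed that cosmic space emerges at a rate set by the difference $N_{surf}-N_{bulk}$ between the degrees of freedom on the horizon and inside it \cite{Pad}. This law of emergence was extended to Lovelock gravity and to curved universes \cite{Cai,She}, and then to braneworlds \cite{SDH}. Hassan Basari, Krishna and Mathew derived it from the first law for a general horizon entropy \cite{HKM}. Krishna, Adithya and Mathew did so for the RS II, warped DGP and Gauss-Bonnet braneworlds \cite{KAM}. They also argued that the entropy is maximized in the sense of \cite{PR}, assuming that $N_{surf}-N_{bulk}$ is non-negative and decreases to zero.

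The entropies used in \cite{SDH,KAM} were obtained in \cite{CC,SWC1,SWC2} with the bulk mass set to zero. That mass is, however, a free integration constant of brane cosmology \cite{Kra}. Cai and Cao left open the problem of finding the horizon entropy from a bulk area when it does not vanish \cite{CC}. Wu, Wang and Yang wrote a first law for a flat RS II brane in a general bulk \cite{WWY}. Their entropy is read off from the Friedmann equation, their heat flux includes the Weyl term, and no sign is established for their entropy production.

Here we solve this problem with the help of two existing ideas. The first is that the entropy of a region on a brane is given by an extremal surface in the bulk \cite{RT,HRT,MPS}, a prescription applied to brane cosmology in \cite{IKSY,Park}. The second is the Q-screen of Bousso and Engelhardt, which is located by the stationarity of entropy rather than area \cite{BE}. They derived a second law for it from the quantum focusing conjecture. Shahbazi-Moghaddam proved a restricted form of that conjecture on pure tension branes under a stability assumption, and noted that he could not extend the method to large induced gravity terms \cite{SM}.

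We prove the stability needed in the cosmological setting, together with the existence and uniqueness of the horizon. We then compute the entropy production exactly and show that it is positive for induced gravity of any strength. This yields the law of emergence, and it yields entropy maximization without any assumption on $N_{surf}-N_{bulk}$. The laws of \cite{KAM} are recovered at zero bulk mass.

Section 2.1 defines the horizon and gives the form of the two laws. Sections 2.2--2.4 establish them for the RS II and warped DGP models, and section 2.5 treats the Gauss-Bonnet model. Entropy maximization is proved in section 3, and section 4 concludes.

\section{The law of emergence from the first law in braneworlds with dark radiation}

\subsection{The horizon and its first law}

The bulk has dimension $n+1\ge5$. We write $m=n-1$ and $G=G_{n+1}$. In outgoing null coordinates the bulk metric is
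\begin{equation}
ds^2=-f\,d\tau^2-2\,d\tau\,db+b^2\left(d\chi^2+s^2d\Omega^2\right),\qquad f=k+\frac{b^2}{l^2}-\frac{\mu}{b^{n-2}},
\end{equation}
where $s=\sin\chi,\ \chi,\ \sinh\chi$ for $k=1,0,-1$. With $c=ds/d\chi$ we define
\begin{equation}
\begin{gathered}
x=\frac{\mu}{b^n},\quad K=\frac{k}{b^2},\quad F=\frac{f}{b^2},\quad w=\frac{nx}{2},\quad e=w-K,\quad C=F+e,\\
R=bs,\quad z=\frac cR,\quad D=b\,\partial_b,\quad \partial=b^{-1}\partial_\chi .
\end{gathered}
\end{equation}
Then $C=l^{-2}+(m-1)x/2$, and
\begin{equation}
DF=2e,\quad Dz=-z,\quad \partial z=-(z^2+K)=-R^{-2},\quad [D,\partial]=-\partial .
\end{equation}
We also put $V=\Omega_mR^m$ and $A=m\Omega_mR^{m-1}$, where $\Omega_m$ is the volume of the unit ball.

The brane lies at $b=a(t)$ and joins two copies of the region $b\le a$. On the normal branch its Friedmann equation is \cite{SWC1}
\begin{equation}\label{fr}
\mathcal F(H,a)\equiv U+\frac\lambda2\,(H^2+K)=\frac{4\pi G}{m}\rho,\qquad U=\sqrt{H^2+F},
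\end{equation}
with $\lambda=(n-2)G/2G_n\ge0$. The RS II model has $\lambda=0$. The density includes the tension and obeys $\dot\rho=-mH(\rho+p)$. Let $\rho_c$ be the critical tension, for which $H=0$ at $x=K=0$. We call a state $(\rho,a)$ \emph{admissible} if $\rho>\rho_c$ and (\ref{fr}) has a solution with $H>0$ and $U>0$.

A sphere on the brane is the rim of a rotationally symmetric extremal disc in each copy of the bulk. We call this disc its \emph{cap}. If $\sigma$ is the arc length from the tip of the cap, the entropy of the sphere is
\begin{equation}\label{S}
S(b,\chi)=\frac{A}{4G_n}+\frac1{2G}\int A\,d\sigma .
\end{equation}
This is the generalized entropy of \cite{MPS} whenever the cap is the dominant extremal surface. We use (\ref{S}) simply as a definition. In each model we shall find
\begin{equation}\label{dS}
dS=\frac{A\Gamma}{2G}\,\big(d\ln b+h\,b\,d\chi\big),\qquad \Gamma>0 .
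\end{equation}
An ingoing light ray on the brane has $a\,d\chi=-dt$. The \emph{horizon}, where $S$ is stationary along such rays, is therefore given by
\begin{equation}\label{hor}
h(a,\chi)=H .
\end{equation}

Let $L=hD-\partial$, $g=-\partial h$ and $\Lambda=H^{-1}\partial_H\mathcal F$, and define
\begin{equation}\label{TPi}
T=\frac{Rg}{2\pi}\frac{\Lambda}{\Gamma},\qquad \Pi=\frac1h\,L\big[\mathcal F(h,b)\big].
\end{equation}
Every function $y(b,\chi)$ satisfies $h\,dy=Ly\,d\ln b+\partial y\,(d\ln b+hb\,d\chi)$. For $y=\mathcal F(h,b)$ this gives, along the horizon,
\begin{equation}\label{id}
T\,dS=\frac{mV}{4\pi G}\big(\Pi\,d\ln a-d\mathcal F\big).
\end{equation}
The differential of the Friedmann equation is thus equivalent to the first law
\begin{equation}\label{first}
T\,(dS-d_iS)=-V\,d\rho,\qquad d_iS=\frac{mV\,\Pi}{4\pi GT}\,d\ln a .
\end{equation}
With $E=\rho V$, $W=(\rho-p)/2$ and $\mathcal T=-T(1-\dot R/2HR)$, it reads $dE=\mathcal T(dS-d_iS)+WdV$.

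The temperature is related to Hayward's surface gravity. In his definitions \cite{Hay}, replace $dR$ by $dS/\mathcal N$, where $\mathcal N=A\Gamma/2GR$. Since $(\partial_t-\partial)S=\mathcal NR\,(H-h)$ vanishes all along the horizon, the surface gravity and the matter heat flux there are
\[
\kappa=\frac{\Box S}{2\mathcal N}=-Rg\,\frac{1-a\dot\chi}{2},\qquad
\delta\mathcal Q=-mHV(\rho+p)\,\frac{1-a\dot\chi}{2}\,dt ,
\]
where $\Box$ acts in the $(t,\chi)$ plane. Hence $\delta\mathcal Q=(\Lambda/\Gamma)(\kappa/2\pi)(dS-d_iS)$. The factor $\Lambda/\Gamma$ will equal one in the RS II model.

Now define
\begin{equation}\label{N}
N_{surf}=\frac{mV}{(n-3)\pi GT}\Big(\mathcal F+\frac\Pi2\Big),\qquad
N_{bulk}=-\frac{2V}{T}\,\frac{(n-3)\rho+(n-1)p}{n-3}.
\end{equation}
The first is purely geometric. The second is the usual equipartition number for the Komar energy of the brane matter. Equations (\ref{fr}) and (\ref{first}) give
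\begin{equation}\label{Sdot}
\dot S=\frac{mHV}{T}\Big(\rho+p+\frac{\Pi}{4\pi G}\Big)=\frac{n-3}{2}\,H\,(N_{surf}-N_{bulk}).
\end{equation}
With the effective volume $d\tilde V=4GR\,dS/(n-2)$ and the constant $\beta=(n-2)/[2(n-3)]$ of \cite{SDH}, this is the law of emergence,
\begin{equation}\label{law}
\beta\,\frac{d\tilde V}{dt}=GHR\,(N_{surf}-N_{bulk}).
\end{equation}
Conversely, (\ref{law}), (\ref{id}) and the continuity equation imply that $a^2(\mathcal F-4\pi G\rho/m)$ is constant. This is the Friedmann equation, up to the customary integration constant.

So far these relations are formal. They describe a thermodynamic system only if the horizon exists, $T>0$ and $\Pi\ge0$. The rest of this section proves these properties.

\subsection{The law of emergence in the RS II braneworld}

Let a prime denote $d/d\sigma$, and put $v=-b\tau'$ and $P=b\chi'$. The momentum conjugate to $\tau$ in the area functional is conserved and vanishes at the tip. Together with the Euler-Lagrange equation for $b$, this gives
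\begin{equation}\label{cap}
b'=bFv,\qquad P^2+Fv^2=1,\qquad v'=mP^2-(m-1)Pvz-ev^2 .
\end{equation}
By a cap we always mean a solution that is a graph over $\chi$, so that $P>0$. It has $db/d\tau=-f$, while the brane has $da/d\tau>-f$, so it lies on the retained side of the brane. In terms of $\phi=v/b$,
\begin{equation}\label{graph}
\frac{db}{d\chi}=\frac{bf\phi}{P},\qquad
\frac{d\phi}{d\chi}=mP-(m-1)\frac cs\,\phi-\frac{Cb^2\phi^2}{P},\qquad P=\sqrt{1-f\phi^2}.
\end{equation}
These equations are regular at $f=0$. They therefore cover the early epoch when the brane is inside the bulk horizon. Also $\phi>0$ away from the tip, because $d\phi/d\chi=m$ wherever $\phi=0$ with $\chi>0$.

The Briot-Bouquet theorem states that an analytic system $\chi\,dy/d\chi=\Psi(\chi,y)$ with $\Psi(0,0)=0$ has a unique analytic solution with $y(0)=0$, provided that no eigenvalue of $\partial_y\Psi(0,0)$ is a positive integer \cite{BB}. The solution depends analytically on parameters. For $y=(b-b_*,\,\phi/\chi-1)$ the eigenvalues are $0$ and $-m$. Each tip position $b_*$ thus determines one cap $b(b_*,\chi)$. Let $j=\partial b/\partial b_*$, so that $j=1$ at the tip.

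As long as $j>0$, quantities on neighbouring caps are functions of $(b,\chi)$. Define
\begin{equation}
u=\frac1v,\quad q=\frac Pv,\quad \eta=q-z,\quad Q=q+(m-1)\eta,
\end{equation}
and the operators $X=FD+q\partial=u\,d/d\sigma$ and $Y=qD-\partial$. Equations (\ref{cap}) become
\begin{equation}\label{Xq}
u^2=q^2+F,\quad Xq=eq-u^2Q,\quad Xu=u(e-qQ),\quad X\ln P=-FQ/q .
\end{equation}
We need the signs of $\eta$ and of
\begin{equation}
\gamma=-\partial q,\qquad \Delta=Yq+e,\qquad B=-D\ln P .
\end{equation}
From the definitions and (\ref{Xq}) one finds
\begin{equation}\label{aux}
\begin{gathered}
Yu^2=2q\Delta,\qquad Y\eta=\Delta-w+z\eta,\qquad \gamma=qQ-e+Fv^2\Delta,\\
F\,Dq=q(e-u^2B),\qquad q\,\partial\ln P=F(B-Q/q),
\end{gathered}
\end{equation}
and the commutators
\begin{equation}
\begin{gathered}
{}[X,\partial]=(\gamma-F)\partial,\qquad [D,X]=2eD+(Dq-q)\partial,\\
{}[X,Y]=-\big[e+u^2+q(Q-q)\big]Y-(Q-q)X-\Delta\,\partial .
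\end{gathered}
\end{equation}
We now subtract $Xz=-Fz-q/R^2$ from the equation for $Xq$, apply $\partial$ and $Y$ to that same equation, and apply $D$ to the equation for $X\ln P$. Using $De+2e=-(m-1)w$, we obtain in turn
\begin{align}
X\eta&=-\big[mu^2+qz\big]\eta+wq,\label{t1}\\
X\gamma&=\big[\gamma+e-F-2qQ-mu^2\big]\gamma+(m-1)u^2/R^2,\label{t2}\\
X\Delta&=\big[\gamma-2qQ-q(Q-q)-(m+1)u^2\big]\Delta+m(m-1)u^2\eta^2,\label{t3}\\
XB&=-\big[C+u^2(m-2Q/q+B)\big]B+mC.\label{t4}
\end{align}

Each equation has the form $Xy=\omega y+\Sigma$. Near the tip, $u$, $q$ and $z$ equal $\sigma^{-1}+O(\sigma)$. There $\gamma=\sigma^{-2}+O(1)$, $\Delta=O(1)$ and $B=O(\sigma^2)$. It follows that $v\omega=-\nu/\sigma+O(\sigma)$, with $\nu=m+1,\ m+1,\ m+2,\ m-2$ respectively, and that $\sigma^\nu y\to0$ in all four cases. Therefore
\begin{equation}\label{int}
y(\sigma)=\int_0^\sigma v\Sigma\,\exp\Big(\int_{\sigma_1}^\sigma v\omega\,d\sigma_2\Big)d\sigma_1 ,
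\end{equation}
and $y$ has the sign of its source.

Suppose that $C>0$ on the cap, which is automatic for $\mu\ge0$. Then $B>0$. Linearizing $db/d\chi=f/q$ gives
\[
\frac{d\ln j}{d\chi}=\frac bq\,\big(C+F+u^2B\big)\ge\frac bq\,(C+F).
\]
The right side is bounded on the cap, so $j$ cannot reach zero. Neighbouring caps never focus, which is the required stability. For $\mu\ne0$ we conclude that on the whole cap, away from the tip,
\begin{equation}\label{signs}
j>0,\qquad \gamma>0,\qquad \mu\eta>0,\qquad \Delta>0 .
\end{equation}

The area of an extremal surface varies only through its rim, by $A(v\,d\ln b+Pb\,d\chi)$. In the RS II model we thus have $\Gamma=v$ and $h=q$. Condition (\ref{hor}) says that the ingoing light rays of the brane are orthogonal to the cap. The two mirror caps then share a continuous null normal and form a closed marginal surface in the bulk, whose area is $4GS$. On the horizon $U=u$ and $\Lambda=\Gamma$, and (\ref{TPi}) becomes
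\begin{equation}\label{RS}
T=\frac{R\gamma}{2\pi}>0,\qquad \Pi=v\Delta>0 .
\end{equation}
The combination $m(m-1)\eta^2$ in (\ref{t3}) is the squared null shear of the cap. By (\ref{int}), the entropy production is a weighted integral of this squared shear.

\subsection{The law of emergence in the warped DGP braneworld}

For $\lambda\ge0$ the first term of (\ref{S}) adds $(\lambda A/2G)\,d\ln R$ to $dS$. Hence
\begin{equation}\label{h}
\Gamma=\lambda+v,\qquad h=\frac{\lambda z+vq}{\lambda+v},\qquad \Lambda=\lambda+\frac1U .
\end{equation}
We introduce
\begin{equation}
\epsilon=q-h=\frac{\lambda\eta}{\lambda+v},\quad \delta=h-z=\frac{v\eta}{\lambda+v},\quad
\vartheta=1-\epsilon qv^2=v^2(F+qh).
\end{equation}
On the horizon $q$ and $h$ are positive and both $q^2$ and $h^2$ exceed $-F$. So $\vartheta>0$. Differentiating (\ref{h}) with $dv=-v^3(q\,dq+e\,d\ln b)$ gives
\begin{equation}\label{dh}
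(\lambda+v)\,dh=\lambda\,dz+v\vartheta\,dq-\epsilon v^3e\,d\ln b .
\end{equation}
In particular
\begin{equation}\label{g}
(\lambda+v)\,g=\frac{\lambda}{R^2}+v\vartheta\gamma>0,
\end{equation}
and the temperature is positive.

To find $\Pi$, note that $L=\vartheta Y-\epsilon v^2X$. It follows that $Lq=\vartheta\Delta-e+\epsilon Q$, while $Lz=K-z\delta$ and $L\ln b=h$. Inserting these in (\ref{dh}) and using $\lambda\delta=v\epsilon$, we get
\begin{equation}\label{Lh}
(\lambda+v)(Lh-K)=v\,(Z-w),\qquad Z=\vartheta^2\Delta+ev^2\epsilon^2+\epsilon(\vartheta Q-z).
\end{equation}
Since $\vartheta q-z=\eta-\epsilon q^2v^2$ and $e-q^2=C-u^2$, this can be rearranged as
\begin{equation}\label{Z}
Z=\vartheta^2\Delta+Cv^2\epsilon^2+\epsilon\delta+\vartheta\,\epsilon\,(Q-q).
\end{equation}
Equations (\ref{fr}) and (\ref{TPi}) give $\Pi=\Lambda(Lh-K)+w/U$. We arrive at the exact expression
\begin{equation}\label{Pi}
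\Pi=\frac{\Lambda v\,Z+\lambda\,(U^{-1}-u^{-1})\,w}{\lambda+v}.
\end{equation}
By (\ref{signs}), each of $\epsilon$, $\delta$, $Q-q$, $w$ and $u^2-U^2=\epsilon(q+h)$ either vanishes or has the sign of $\mu$. Every term in (\ref{Z}) and (\ref{Pi}) is therefore non-negative, and $\vartheta^2\Delta>0$. Thus $\Pi>0$ whenever $\mu\ne0$ and $C>0$ on the cap.

For $\mu=0$, equations (\ref{t1}) and (\ref{t3}) give $\eta=\Delta=0$. Then $h=z$, and the horizon is the apparent horizon $R=\tilde r_A=(H^2+K)^{-1/2}$. Moreover $T=1/2\pi\tilde r_A$, $\Pi=0$ and $R'=\sqrt{1+R^2/l^2}$. The entropy (\ref{S}) reduces to that of \cite{CC,SWC1}, and (\ref{law}) to the law of \cite{SDH,KAM}. We denote this entropy, as a function of the density, by $S_0(\rho)$. It is strictly decreasing and diverges as $\rho\to\rho_c$.

\subsection{Existence and uniqueness of the horizon in the RS II and warped DGP braneworlds}

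\paragraph{Large scale factor.} After the rescaling $b\to b/a$, $\chi\to a\chi$, the cap equations depend on $(a,\mu,k)$ only through the rim values of $x$ and $K$, and they do so analytically. At $x=K=0$ the caps are $R=l\sinh(\sigma/l)$, $b=b_*\cosh(\sigma/l)$. They provide a horizon for each $\rho_0>\rho_c$, with $j>0$ and $g>0$. By the implicit function theorem, the horizon persists for $(\rho,x,K)$ near $(\rho_0,0,0)$, for either sign of $\mu$. All horizon quantities are analytic there, and $C>0$ on the cap. In particular,
\begin{equation}\label{lim}
\lim_{a\to\infty}S(\rho,a)=S_0(\rho),
\end{equation}
where $S(\rho,a)$ is the horizon entropy in the state $(\rho,a)$. By (\ref{int}), $\eta/x$ and $\Delta/x^2$ are analytic and positive at $x=0$. By (\ref{Pi}), so is $\Pi/x^2$.

\paragraph{The family of caps.} Now let $\mu>0$ and $a$ be arbitrary. The function $f$ has a single zero $b_h$, and by (\ref{graph}) $b$ moves monotonically away from $b_h$ along a cap, or stays equal to it. A cap with rim at $b=a$ thus remains between $b_h$ and $a$. Equations (\ref{graph}) also give
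\begin{equation}\label{apr}
\frac{d}{d\chi}\big(b^{2m}s^{2m-2}P^2\big)=b^{2m}\frac{d\,s^{2m-2}}{d\chi},\qquad
\frac{d}{d\chi}\big(s^{m-1}\phi\big)\le m\,s^{m-1}P .
\end{equation}
Where $c\ge0$, the first relation makes $b^{2m}P^2$ a weighted mean of $b^{2m}$. This bounds $P$ and $1/P$ in terms of $a/b_h$. Beyond the equator of a closed universe, $b^ms^{m-1}P$ decreases, so it lies between its values at the equator and at the rim. The second relation then bounds $\phi$.

Consequently, caps whose rims range over a compact set form a compact family. For $k=1$ this requires in addition that $\chi$ stay away from $\pi$ and $q$ away from zero at the rim. Since $j>0$, any cap can be continued in its rim coordinate $\chi$ at fixed $a$. As $\chi$ decreases, $q$ increases, so the continuation reaches $\chi=0$, $b_*=a$. All caps ending on $b=a$ therefore belong to a single family, parametrized by $0<\chi<\chi_1$. For $k\le0$ we have $\chi_1=\infty$. For $k=1$, either $\chi_1=\pi$ or $q\to0$ at $\chi_1$.

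In an admissible state, (\ref{g}) shows that $h-H$ has negative slope at each of its zeros. So there is at most one horizon. It remains to show that there is one. Note that $h\to\infty$ as $\chi\to0$.

\paragraph{Flat and open universes.} Let $(\rho,a_0)$ be admissible, and write (\ref{fr}) as
\[
U+\tfrac\lambda2\,(U^2-l^{-2}+x)=4\pi G\rho/m>1/l .
\]
At fixed $\rho$, $U$ does not decrease with $a$, and $H^2+K=U^2-l^{-2}+x$ must be positive. Hence $(\rho,a)$ is admissible for all $a\ge a_0$.

Suppose that the horizon exists for all $a>a_1$, where $a_1\ge a_0$. This holds for large $a_1$. By (\ref{first}), $S(\rho,a)$ increases with $a$, so it stays bounded as $a$ decreases to $a_1$. The bounds on $b$ and $P$ give
\[
2GS\ge\int \frac{Ab}{P}\,d\chi\ge\text{const}\cdot\chi^m .
\]
The horizon coordinate $\chi$ is thus bounded. It is also bounded away from zero, where $h$ diverges. A limit point solves (\ref{hor}) at $a_1$, and $g>0$ continues the solution below $a_1$. The horizon therefore exists down to $a_0$.

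\paragraph{Closed universes.} Suppose that $h>H$ on the whole family. Since $q\ge h$, we have $q>H$ and $u>U$ at every rim, and $\chi_1=\pi$.

If $F(a)\ge0$, (\ref{aux}) gives $\gamma\ge(m-1)H|z|-|e|$ beyond the equator. This is not integrable at $\pi$, which contradicts $q>H$.

If $F(a)<0$, then $P\ge1$ on every cap. Beyond the equator,
\[
d\phi/d\chi\ge m+(m-1)|\cot\chi|\,\phi-C_1\phi^2 ,
\]
with $C_1$ independent of the cap. Fix any $\phi_1>0$. On some interval $[\chi_0,\pi)$, the right side is at least $m+\frac12(m-1)|\cot\chi|\,\phi$ whenever $\phi\le\phi_1$. Let $\phi_0$ solve the corresponding linear equation with $\phi_0(\chi_0)=0$. Then $\phi\ge\min(\phi_0,\phi_1)$, and $\phi_0$ diverges at $\pi$. As $\phi_1$ is arbitrary, $u\to0$ at the rim, which contradicts $u>U$.

We have thus established the following.

\medskip\noindent
\emph{In the RS II and warped DGP braneworlds with any $\mu>0$, any $k$ and any $n\ge4$, each admissible state has exactly one horizon. It obeys the first law (\ref{first}) and the law of emergence (\ref{law}), with $T>0$ and $\Pi>0$.}

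\subsection{The law of emergence in the Gauss-Bonnet braneworld}

Here $n=4$ and the coupling satisfies $0<8\alpha<l^2$. The bulk has $F=K-\Phi$, where $\Phi+2\alpha\Phi^2=x-l^{-2}$, on the branch $M_0\equiv1+4\alpha\Phi>0$. We now set $w=2x/M_0$ and $\hat\alpha=8\alpha/M_0$. With $e=w-K$ and $C=F+e$ as before, $DF=2e$ still holds, and
\[
D\ln M_0=-\hat\alpha w,\qquad Dw=-4w+\hat\alpha w^2 .
\]
The Friedmann equation \cite{SWC2} has
\begin{equation}
\mathcal F=\frac\lambda2(H^2+K)+U\Big(M_0+\frac83\alpha U^2\Big),\qquad \Lambda=\lambda+8\alpha U+\frac{M_0}{U},
\end{equation}
so that $\Pi=\Lambda(Lh-K)+M_0w/U$. The area of the cap is replaced by the Jacobson-Myers functional with its boundary term \cite{JM,HMS},
\begin{equation}\label{JM}
S=\frac{A}{4G_4}+\frac{2\pi}{G}\int\big[R^2+4\alpha(1+R'^2)\big]d\sigma .
\end{equation}
We work near $(\rho,x,K)=(\rho_0,0,0)$ with $\rho_0>\rho_c$, where $F>0$ on the cap.

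The first two equations in (\ref{cap}) are unchanged. We keep (\ref{Xq}) as the definition of $Q$. Direct differentiation gives
\[
\frac{R'}R=u-vq\eta,\quad \frac{1-R'^2}{R^2}=\Phi+Fv^2\eta^2,\quad \frac{R''}{R}=-\Phi+Fv^2\big[w+\eta(Q-q)\big].
\]
With $M=M_0+4\alpha Fv^2\eta^2$, the Euler-Lagrange equation for $\chi$ is
\[
(R^2MbP)'=2bc\,(R-4\alpha R'').
\]
It reduces to $M(Q-q)=2\eta(1-4\alpha R''/R)$, that is,
\begin{equation}\label{xi}
Q-q=2\eta\,\frac{M_0-4\alpha Fv^2w}{M_0+12\alpha Fv^2\eta^2}\equiv2\eta+\xi .
\end{equation}
The eigenvalues at the tip are again $0$ and $-3$. At $x=0$ the caps are those of pure AdS, with $\eta=0$, and (\ref{JM}) is the entropy used in \cite{SWC2,KAM}. We again call it $S_0(\rho)$.

Varying the rim in (\ref{JM}) gives (\ref{dS}) with $\Gamma=M(\tilde\lambda+v)$. The quantities $h$, $\epsilon$, $\delta$ are those of section 2.3, with $\lambda$ replaced by
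\[
\tilde\lambda=\big[\lambda+8\alpha(u-vq\eta)\big]/M .
\]
At $x=0$ we have $h=z$ and $\Lambda=\Gamma$. The large scale factor argument of section 2.4 therefore gives a locally unique analytic horizon with $T>0$, and (\ref{lim}) holds. Because $\tilde\lambda$ is not constant, (\ref{dh}) acquires the extra term $-\delta\,d\tilde\lambda$. With $Z$ given by (\ref{Z}),
\begin{equation}\label{PiGB}
\Pi=\frac{\Lambda v}{\tilde\lambda+v}\big(Z-\epsilon\,L\ln\tilde\lambda\big)+\Big(\frac{M_0}{U}-\frac{\Lambda v}{\tilde\lambda+v}\Big)w .
\end{equation}
Equation (\ref{t1}) acquires the term $-u^2\xi$, and the source of (\ref{t3}) becomes
\begin{equation}\label{src}
u^2\big[6\eta^2+\hat\alpha w^2+\xi(q+4\eta+\xi)-Y\xi\big].
\end{equation}
Hence $\eta=O(x)$, while $\xi$ and $\Delta$ are $O(x^2)$. At $x=0$ the coefficient of $w$ in (\ref{PiGB}) vanishes. So does $L\tilde\lambda$, since $\tilde\lambda$ then depends only on $R$ and $LR=R\delta=0$. Thus $\Pi/x^2$ is analytic, and it suffices to find its sign at $x=K=0$.

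We set $K=0$ and keep the leading order in $x$. Then $q=1/R$, $\gamma=q^2$, $XR=Ru^2$ and $Xw=-4Fw$. Equation (\ref{t1}) gives $\eta=wR/5$. Equation (\ref{xi}) gives $\xi=-\hat\alpha Fv^2w\eta$, so that $Y\xi=-8q\xi$. The equation for $\Delta$ becomes
\[
(X+q^2+4u^2)\Delta=6u^2\eta^2+\hat\alpha w^2\big(q^2-\tfrac45F\big),
\]
whose regular solution is
\begin{equation}\label{D2}
\Delta=\tfrac67u^2R^2\eta^2+5\hat\alpha q^2\eta^2 .
\end{equation}
To the same order $Lu=vq^2\epsilon$, $L\eta=-4q\eta$, $L\ln M=-\hat\alpha qw$ and $U=u-vq\epsilon$. Therefore
\[
\epsilon\,L\ln\tilde\lambda=\hat\alpha q^2(5\eta^2-\delta^2),
\]
and the last term of (\ref{PiGB}) equals $5M_0vq^2(v^2\epsilon^2-\hat\alpha\delta^2)$. Adding the contributions,
\begin{equation}\label{Pi2}
\frac{\Pi}{M_0v}=\frac67u^2R^2\eta^2+(3+4P^2)\epsilon^2+3\epsilon\delta-4\hat\alpha q^2\delta^2+O(x^3).
\end{equation}
At this order $\tilde\lambda\ge\hat\alpha u$ and $q\le u$, so
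\[
\hat\alpha q^2\delta^2\le\tilde\lambda u\,\delta^2=\epsilon\delta\le\eta^2/4 .
\]
Since $uR\ge1$, the quadratic part of (\ref{Pi2}) is at least $(\frac67-\frac14)\eta^2$. By continuity, $\Pi/x^2>0$ in a neighbourhood of $(\rho_0,0,0)$.

\medskip\noindent
\emph{In the Gauss-Bonnet braneworld, (\ref{first}) and (\ref{law}) hold exactly in a neighbourhood of every de Sitter state. There $T>0$, and $\Pi>0$ for dark radiation of either sign.}

\section{The law of emergence and entropy maximization with dark radiation}

We consider a brane that passes through admissible states and expands for ever, $a\to\infty$. Its matter obeys the null energy condition $\rho+p\ge0$. The density then falls to a limit $\rho_\infty\ge\rho_c$. If $\rho_\infty>\rho_c$, the final state is de Sitter space, with entropy $S_{dS}=S_0(\rho_\infty)$. If $\rho_\infty=\rho_c$, we put $S_{dS}=\infty$.

\subsection{Entropy maximization in the RS II and warped DGP braneworlds}

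Let $\mu>0$. Since $T$ and $\Pi$ are positive, (\ref{Sdot}) gives $\dot S>0$ and $N_{surf}>N_{bulk}$ at all times.

Fix $t$. Every $a'>a(t)$ equals $a(t')$ at a later time, when $\rho(t')\le\rho(t)$. Raising the density at fixed $a$ preserves admissibility, so $(\rho(t),a')$ is admissible. By (\ref{first}), $S(\rho(t),a')$ increases strictly with $a'$. Its limit is given by (\ref{lim}), and hence $S(t)<S_0(\rho(t))$.

Next take any $\rho_1>\rho_\infty$. By (\ref{first}), $S$ decreases with $\rho$ at fixed $a$. At late times we thus have $S(t)\ge S(\rho_1,a(t))$, and the right side tends to $S_0(\rho_1)$. Letting $\rho_1\to\rho_\infty$, we obtain
\begin{equation}\label{max}
\dot S>0,\qquad S(t)<S_0(\rho(t))\le S_{dS},\qquad \lim_{t\to\infty}S(t)=S_{dS}.
\end{equation}

\medskip\noindent
\emph{The horizon entropy grows throughout the expansion, and $S_{dS}$ is its least upper bound. At each time it is smaller than the entropy of a brane with the same density in an empty bulk.}
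\medskip

The deficit is quadratic in the dark radiation at late times. For example, take the flat RS II model with $n=4$. Integrating (\ref{first}) at fixed $\rho$, with (\ref{RS}) and with (\ref{D2}) at $\alpha=0$, gives
\begin{equation}
S=S_0(\rho)-\frac{6\pi}{175\,G}\,x^2R^7\sqrt{1+R^2/l^2}+O(x^3).
\end{equation}

\subsection{Entropy maximization at late times in all three braneworlds}

Now let $\rho_\infty>\rho_c$, and let $\mu\ne0$ have either sign. At late times $(\rho,x,K)$ stays in an arbitrarily small box around $(\rho_\infty,0,0)$. So do the comparison states of section 3.1, if $\rho_1$ is close to $\rho_\infty$. By sections 2.4 and 2.5, (\ref{max}) then holds at all sufficiently late times in all three models. Moreover,
\begin{equation}\label{late}
\dot S=c_1\,(\rho+p)+c_2\,x^2,
\end{equation}
where $c_1$ and $c_2$ are positive analytic functions of $(\rho,x,K)$.

Assume that $a^\nu(\rho+p)$ is differentiable and eventually non-increasing for some $\nu>0$. This holds for the tension together with any finite mixture of non-interacting fluids of positive density and constant $p_i/\rho_i>-1$. Then $\dot\rho$, $\dot x$ and $\dot K$ tend to zero, and so do $\dot c_1$ and $\dot c_2$. Since $H$ has a positive limit,
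\begin{equation}
\ddot S\le(\dot c_1-\nu Hc_1)(\rho+p)+(\dot c_2-2nHc_2)\,x^2<0
\end{equation}
at late times. Equation (\ref{Sdot}) also gives $N_{surf}-N_{bulk}\to0$. Both conditions of \cite{PR} are satisfied, and holographic equipartition is reached asymptotically.

Concavity does need a condition on the matter. If $\rho+p\propto a^{-1}\sin^2(\ln a)$, then by (\ref{late}) $\dot S$ alternates between values of order $a^{-2n}$ and $a^{-1}$. So $\ddot S>0$ at arbitrarily late times, although the law of emergence and (\ref{max}) both hold.

\subsection{Comparison with the apparent horizon of the brane}

One might try to keep the entropies of \cite{SDH,KAM} as functions of $\tilde r_A$ when $\mu\ne0$. Consider a brane with constant $\rho>\rho_c$. In all three models the Friedmann equation gives
\[
d\,\tilde r_A^{-2}=\frac{dx}{\Lambda U}.
\]
For $\mu<0$, $x$ increases with time, so $\tilde r_A$ shrinks. Those entropies then decrease for ever, although no matter flux crosses the horizon and the null energy condition holds. The de Sitter value is their infimum. On the same solution, the entropy defined here increases to $S_{dS}$ at late times.

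\section{Conclusion}

We have extended the thermodynamic derivation of the law of emergence to braneworlds with a massive bulk. In the RS II model, the horizon entropy is the Bekenstein-Hawking entropy of a closed marginal surface in the bulk, which answers the question left open in \cite{CC}. Dark radiation does not enter the heat flux. To first order it only displaces the horizon and leaves the entropy at given density unchanged. Beyond first order it produces entropy at a positive rate. The inequality $N_{surf}>N_{bulk}$ and the growth of the entropy to its de Sitter value then follow from the null energy condition.

For the RS II and warped DGP models with a bulk black hole, these results hold throughout the expansion, including the epoch inside the bulk horizon. For the Gauss-Bonnet model and for negative bulk mass, they are proved only near the final de Sitter state. We have not treated the self-accelerating branch or energy exchange between brane and bulk.

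\begin{thebibliography}{99}
\bibitem{Bek} J. D. Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973).
\bibitem{Haw} S. W. Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{Jac} T. Jacobson, Phys. Rev. Lett. \textbf{75}, 1260 (1995).
\bibitem{EGJ} C. Eling, R. Guedens and T. Jacobson, Phys. Rev. Lett. \textbf{96}, 121301 (2006).
\bibitem{Hay} S. A. Hayward, Class. Quantum Grav. \textbf{15}, 3147 (1998).
\bibitem{AC} M. Akbar and R.-G. Cai, Phys. Rev. D \textbf{75}, 084003 (2007).
\bibitem{Pad} T. Padmanabhan, arXiv:1206.4916.
\bibitem{Cai} R.-G. Cai, arXiv:1207.0622.
\bibitem{She} A. Sheykhi, Phys. Rev. D \textbf{87}, 061501 (2013).
\bibitem{SDH} A. Sheykhi, M. H. Dehghani and S. E. Hosseini, Phys. Lett. B \textbf{726}, 23 (2013).
\bibitem{HKM} Hassan Basari V. T., P. B. Krishna and T. K. Mathew, Phys. Rev. D \textbf{107}, 063511 (2023).
\bibitem{KAM} P. B. Krishna, Adithya P. S. and T. K. Mathew, arXiv:2410.15918.
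\bibitem{PR} D. Pav\'on and N. Radicella, Gen. Relativ. Gravit. \textbf{45}, 63 (2013).
\bibitem{CC} R.-G. Cai and L.-M. Cao, Nucl. Phys. B \textbf{785}, 135 (2007).
\bibitem{SWC1} A. Sheykhi, B. Wang and R.-G. Cai, Nucl. Phys. B \textbf{779}, 1 (2007).
\bibitem{SWC2} A. Sheykhi, B. Wang and R.-G. Cai, Phys. Rev. D \textbf{76}, 023515 (2007).
\bibitem{Kra} P. Kraus, arXiv:hep-th/9910149.
\bibitem{WWY} S.-F. Wu, B. Wang and G.-H. Yang, arXiv:0711.1209.
\bibitem{RT} S. Ryu and T. Takayanagi, Phys. Rev. Lett. \textbf{96}, 181602 (2006).
\bibitem{HRT} V. E. Hubeny, M. Rangamani and T. Takayanagi, arXiv:0705.0016.
\bibitem{MPS} R. C. Myers, R. Pourhasan and M. Smolkin, arXiv:1304.2030.
\bibitem{IKSY} Y. Iwashita, T. Kobayashi, T. Shiromizu and H. Yoshino, arXiv:hep-th/0606027.
\bibitem{Park} C. Park, arXiv:2004.08020.
\bibitem{BE} R. Bousso and N. Engelhardt, arXiv:1510.02099.
\bibitem{SM} A. Shahbazi-Moghaddam, arXiv:2212.03881.
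\bibitem{BB} K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, \emph{From Gauss to Painlev\'e} (Vieweg, 1991).
\bibitem{JM} T. Jacobson and R. C. Myers, Phys. Rev. Lett. \textbf{70}, 3684 (1993).
\bibitem{HMS} L.-Y. Hung, R. C. Myers and M. Smolkin, arXiv:1101.5813.
\end{thebibliography}

\end{document}
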